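# Threshold Laws for Pseudo-Particles in Impurity Models without Integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The imaginary-time Green functions of pseudo-fermions and slave bosons are proved to decay as $A\tau^{-\alpha}$, with the X-ray exponents and a limiting amplitude $0<A<\infty$. The Anderson models covered have any number of orbitals, any density-density interaction and smooth hybridization functions of any shape. No Bethe ansatz, conformal field theory or Fermi-liquid hypothesis is used. The law follows from one condition on the ground-state energy, weaker than finite susceptibility. It extends to generic local operators of impurity models with arbitrary local interactions that conserve the channel charges. The condition is proved for almost all values of the channel Fermi energies. For the $U=\infty$ SU($N$) model with a wide but finite band, it is proved for all Fermi energies outside a set of Hausdorff dimension zero, in both the Kondo and mixed-valence regimes.

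---

Almost forty years ago, Menge and Müller-Hartmann [1] predicted that the slave boson $b$ and the pseudo-fermions $f_m$ of the infinite-$U$ Anderson model [2] propagate with the power laws of the X-ray problem [3]. Numerical renormalization supported this for spin degeneracy [4]. Fujimoto, Kawakami and Yang [5] then obtained the exponents of the SU($N$) model, including crystal fields, from the Bethe-ansatz spectrum and boundary conformal field theory. The method was later carried over to two channels [6]. It requires an integrable model with energy-independent hybridization. It also assumes that a chosen finite-size level represents the pseudo-particle, with nonzero amplitude. A much wider rule is expected, in which the exponent is the squared displaced charge. This rule goes back to Hopfield [7]. It has been derived for ground-state overlaps by perturbation theory in the interaction [8] and tested numerically on several interacting models [9]. The published rigorous results known to us concern non-interacting electrons [10].

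In this paper, we prove the rule for interacting impurities, together with the existence of the amplitude. The main step is an exact identity which extracts the power law and leaves a time-dependent perturbation controlled by the ground-state energy. It is a complex version of the Schotte–Schotte transformation, in the spirit of McBryan and Spencer [11]. To show that the amplitude is nonzero, we adapt two known ideas: the construction of spin-boson ground states from a susceptibility bound [12], and the positivity of chain representations [13]. Degenerate levels are treated with the impurity-dressed currents of Affleck and Ludwig [14].

We study $N$ conduction channels coupled to an impurity,

$$
H=H_0+W,\qquad H_0=\sum_{m=1}^N\int dk\,k:\!\psi^\dagger_{mk}\psi_{mk}\!:,\tag{1}
$$

and denote the Fermi sea by $\Omega$. The impurity has finitely many states $|i\rangle$, carrying integer charges $S_m$. Smeared fields are $\psi_m^\dagger(v)=\int dk\,v(k)\psi^\dagger_{mk}$ and their adjoints $\psi_m(v)$, with Schwartz form factors $v$. The interaction $W$ is any even Hermitian polynomial in smeared fields, with impurity operators as coefficients, that conserves the total charge $Q_m$ of each channel. It is bounded.

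The main example is the Anderson model,

$$
W=\sum_i\epsilon_i|i\rangle\langle i|+\sum_m\big[\psi^\dagger_m(V_m)X_m+{\rm h.c.}\big].\tag{2}
$$

Here $i$ labels occupation-number states of $N$ orbitals, the $\epsilon_i$ are arbitrary, and $X_m$ removes the electron in orbital $m$. The band enters only through the hybridization functions $\pi|V_m(k)|^2$. We take $V_m$ smooth and compactly supported, with $V_m(0)\ne0$. For $U=\infty$ only the empty state, of energy zero, and the singly occupied states are kept, and $X_m=b^\dagger f_m$.

A *local state* is a vector $\xi=O|\Omega,i\rangle$ of definite charge $q\in\mathbb Z^N$, where $O$ is a polynomial in smeared fields and impurity operators. Its Green function is $G_\xi(\tau)=\langle\xi|e^{-\tau H}|\xi\rangle$. For $O=1$ this is the pseudo-particle Green function of the state $i$.

We need some notation for gauge transformations. Let $v(x)=(2\pi)^{-1/2}\int dk\,v(k)e^{ikx}$. For complex functions $\theta_m(x)$, define $O[\theta]$ by replacing $v(x)$ with $e^{\theta_m}v$ in every $\psi_m^\dagger(v)$ and with $e^{-\bar\theta_m}v$ in every $\psi_m(v)$. This is conjugation by $e^{J(\theta)}$, where $J(\theta)=\sum_m\int dx\,\theta_m\!:\!\psi_m^\dagger\psi_m\!:$, whenever that operator exists. Moving the Fermi energies to $\mu=(\mu_1,\dots,\mu_N)$ gives

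$$
H(\mu)=H_0+W[-i\mu x]-\mu\cdot S=H-\mu\cdot\hat n+O(\mu^2),\tag{3}
$$

with the error bounded in norm. This defines the bounded operators $\hat n_m$.

Let $E(\mu)$ be the bottom of the spectrum of $H(\mu)$, and put $E=E(0)$. It is the same in every charge sector, because adding a particle or hole in a wave packet that shrinks to $k=0$ changes the energy of a trial state by $o(1)$. The second derivatives of $H(\mu)$ are bounded, so $E(\mu)-C|\mu|^2$ is concave. Our condition is that, for some $n\in\mathbb R^N$, some $0<\gamma\le1$ and all small $\mu$,

$$
E(\mu)\ge E-n\cdot\mu-C|\mu|^{1+\gamma}.\tag{S}
$$

Then $n_m=-\partial E/\partial\mu_m$ is the charge displaced in channel $m$, including the band contribution. Finite susceptibility is the case $\gamma=1$. We shall prove three statements.

**(I)** *Assume* (S). *For every local state of charge $q$, the limit*

$$
A(\xi)=\lim_{\tau\to\infty}\tau^{\alpha}e^{E\tau}G_\xi(\tau),\qquad \alpha=\sum_m(q_m-n_m)^2,\tag{4}
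$$

*exists and is finite. In each charge sector, the local states with $A=0$ form a proper subspace.*

**(II)** *For the model* (2), *condition* (S) *implies $A>0$ for every pseudo-particle.*

**(III)** *For any $W$, the Hamiltonian $H(\mu)$ satisfies* (S) *for almost every $\mu\in\mathbb R^N$. Further, let the orbitals of the $U=\infty$ model form multiplets, each with a common level $\epsilon$, form factor $V$ and Fermi energy. Then* (S) *holds for almost all multiplet Fermi energies at which every degenerate multiplet obeys*

$$
\|V'\|\le\frac1{10},\qquad \int_0^\infty\frac{|V(k)|^2dk}{(k+\Delta)^2}\ge5\|V'\|^2,\qquad \Delta=\max(-\epsilon,0)+3\|V\|\|V'\|.\tag{5}
$$

*For a single multiplet, which is the SU($N$) model, the exceptional Fermi energies in this range have Hausdorff dimension zero.*

In (5), norms are in $L^2$, and $k$ and $\epsilon$ are measured from the Fermi energy. For a band of fixed shape and width $\Lambda$, (5) holds as soon as $|V(0)|^2/\Lambda$ and $\max(-\epsilon,0)/\Lambda$ are small. It puts no lower limit on the Kondo temperature.

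We begin the proof of (I) by removing the phase shift. Channel sums are left implicit, and commutators with currents are understood as quadratic forms after smearing in $k$. The currents $J_k=\int dp:\!\psi_p^\dagger\psi_{p+k}\!:$ obey $[J_k,J_{k'}^\dagger]=k\delta(k-k')$ and $H_0=\int_0^\infty J_k^\dagger J_k\,dk$. Put $c=n-q$, so that $\alpha=|c|^2$. For $R\ge1$ define

$$
H_c=\int_0^\infty dk\,(J_k+ce^{-kR})^\dagger(J_k+ce^{-kR}),\qquad \theta_R=c\ln\frac{R-ix}{R+ix}.
$$

The operator $H_c+W[\theta_R-i\mu x]-\mu\cdot S$ has the same spectral bottom $E(\mu)$ in every sector. To see this, conjugate $H(\mu)$ by the unitary $e^{J(\theta_R-\theta_{R'})}$, which shifts $J_k$ by $c(e^{-kR}-e^{-kR'})$. As $R'\to\infty$, the terms containing $R'$ tend to zero relative to the form of $H_0+1$. Indeed, $\theta_{R'}\to0$ pointwise, and $\|\int_0^\infty e^{-kR'}J_k\chi\,dk\|^2\le\langle\chi|H_0|\chi\rangle/2R'$.

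Set $L=H_c+W[\theta_R]-E\ge0$ and $D=\hat n[\theta_R]-n$. Condition (S) and the expansion (3) give

$$
\mu\cdot D\le L+C|\mu|^{1+\gamma}.\tag{6}
$$

This extends to all $\mu$ because $D$ is bounded. The constant is independent of $R$, since $|e^{\theta_R}|=1$.

We next derive the identity for $G_\xi$. Let

$$
\Phi(t)=\int_0^tds\int_0^\infty dk\,e^{-k(R+s)}J_k=J\Big(\ln\frac{R+t+ix}{R+ix}\Big).
$$

Differentiation in $t$ verifies the normal-ordered form

$$
e^{-tH_c}=(1+t/2R)^{-\alpha}\,e^{-c\cdot\Phi(t)^\dagger}e^{-tH_0}e^{-c\cdot\Phi(t)}.
$$

Consider the vacuum expectation of a product of polynomials in smeared fields, inserted at times in $[0,\tau]$ and evolved with $H_c$. Move all annihilation exponentials to the right and all creation exponentials to the left. The result is $(1+\tau/2R)^{-\alpha}$ times the expectation evolved with $H_0$. The insertion at time $t$ has been gauge transformed by

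$$
-c\ln\frac{R+\tau-t+ix}{R+ix}+c\ln\frac{R+t-ix}{R-ix}=-(\theta_R+\vartheta_t+\kappa_t),
$$

where

$$
\vartheta_t(x)=c\ln\frac{1+ix/(R+\tau-t)}{1-ix/(R+t)},\qquad \kappa_t=c\ln\frac{R+\tau-t}{R+t}.
$$

Apply this to each term of the norm-convergent Dyson series. It follows that $G_\xi$ equals $(1+\tau/2R)^\alpha$ times the amplitude evolved with $H_c+W[\theta_R+\vartheta_t+\kappa_t]$, with $O$ and $O^\dagger$ transformed in the same way.

Charge conservation gives $W[\kappa_t]=e^{-\kappa_t\cdot S}We^{\kappa_t\cdot S}$. Undoing this rotation produces a factor $e^{\kappa_0\cdot q}$ at each end. It also adds $h(t)\cdot S$ to the generator, with

$$
h(t)=-\dot\kappa_t=\frac c{R+t}+\frac c{R+\tau-t},\qquad \int_0^\tau h\,dt=2\kappa_0 .
$$

Subtracting $E+h\cdot n$ from the generator, we obtain

$$
e^{E\tau}G_\xi(\tau)=\frac{(1+\tau/2R)^\alpha}{(1+\tau/R)^{2\alpha}}\,\langle\xi_\tau|\,\mathcal U(\tau,0)\,|\xi_\tau\rangle .\tag{7}
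$$

Here $\xi_\tau=O[\theta_R+\vartheta_0]|\Omega,i\rangle$, and $\partial_t\,\mathcal U(t,s)=-\mathcal L(t)\,\mathcal U(t,s)$ with

$$
\mathcal L(t)=H_c+W[\theta_R+\vartheta_t]+h\cdot(S-n)-E=L+h(t)\cdot D+r(t).
$$

Since $|\ln(1+iy)-iy|\le y^2/2$, we have $\vartheta_t=ixh+O(x^2|h|^2)$. The factors $e^{\pm\vartheta_t}$ are polynomially bounded in $x$. Hence $\|r(t)\|\le C[(R+t)^{-2}+(R+\tau-t)^{-2}]$, uniformly in $R$ and $\tau$. Note also that $\mathcal L(\tau-t)=\mathcal L(t)^\dagger$.

We can now take the long-time limit. For $\chi(t)=\mathcal U(t,s)\chi$, inequality (6) with $\mu=-2h$ gives

$$
\frac d{dt}\|\chi(t)\|^2\le-\langle\chi(t)|L|\chi(t)\rangle+\big(C|h|^{1+\gamma}+2\|r\|\big)\|\chi(t)\|^2 .
$$

The last bracket has a uniformly bounded integral. Therefore $\|\mathcal U\|\le C$ and $\int\langle\chi(t)|L|\chi(t)\rangle dt\le C\|\chi\|^2$. The same bounds hold for $e^{-tL}$.

For any $\lambda>0$, (6) also gives $\pm\lambda h\cdot D\le T$, where $T=L+C|\lambda h|^{1+\gamma}$. Consequently

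$$
|\langle\chi'|h\cdot D|\chi\rangle|\le\lambda^{-1}\|T^{1/2}\chi'\|\,\|T^{1/2}\chi\|.
$$

Insert this into Duhamel's formula on $[s,\tau-s]$ and apply the Schwarz inequality in time. We find

$$
\|\mathcal U(\tau-s,s)-e^{-(\tau-2s)L}\|\le C\big[\lambda^{-1}+\lambda^\gamma(R+s)^{-\gamma}+(R+s)^{-1}\big]\le C(R+s)^{-\gamma'},\tag{8}
$$

on choosing $\lambda=(R+s)^{\gamma'}$ with $\gamma'=\gamma/(1+\gamma)$.

Let $\tau\to\infty$ at fixed $s$. Both $\mathcal U(s,0)$ and $\mathcal U(\tau,\tau-s)^\dagger$ converge in norm to the same operator $\mathcal V(s)$. The semigroup $e^{-(\tau-2s)L}$ converges strongly to the projection $P$ onto $\ker L$. Finally,

$$
\xi_\tau\to\tilde\xi=O[-c\ln(1+ix/R)]\,|\Omega,i\rangle .
$$

By (8), every limit point of the matrix element in (7) lies within $C(R+s)^{-\gamma'}\|\tilde\xi\|^2$ of $\|P\mathcal V(s)\tilde\xi\|^2$. Since $s$ is arbitrary, the limit (4) exists. Taking $s=0$ yields

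$$
\big|(2/R)^\alpha A(\xi)-\|P\tilde\xi\|^2\big|\le CR^{-\gamma'}\|\tilde\xi\|^2 .\tag{9}
$$

Thus $\sqrt A=\lim\tau^{\alpha/2}\|e^{-\tau(H-E)/2}\xi\|$ is a seminorm, continuous in the form factors in the Schwartz topology. The transformation of $O$ is invertible, so the vectors $\tilde\xi$ are dense in the sector $Q=q$. For large $R$, (9) therefore proves (I) once we know that $P\neq0$ in that sector.

To show that $L$ has a ground state, we use the boson–fermion correspondence [15]. On conduction states of charge $p$, the operators $(J_k-pe^{-k^2})/\sqrt k$, $k>0$, generate an irreducible boson Fock representation. The sector $Q=q$ is therefore the impurity space tensored with the Fock space of

$$
a_k=\big[J_k+(S-q)e^{-k^2}\big]/\sqrt k .
$$

Using $[J_0+S,W]=0$, we find $[a_k,L]=ka_k+\sqrt k\,Z_k$, where

$$
Z_k=(q-S)e^{-k^2}+ce^{-kR}+k^{-1}\big[J_k-e^{-k^2}J_0,\,W[\theta_R]\big].
$$

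The commutator multiplies one form factor at a time by $\pm(e^{-ikx}-e^{-k^2})$. Hence $Z_k$ is locally Lipschitz in norm, $\|Z_k\|\le C/(1+k)$, and $Z_k=-D+O(k)$. In this part of the argument $R$ is fixed.

Let $\mathcal N$ be the boson number. For small $\sigma>0$ put $L_\sigma=L+\sigma\mathcal N-e_\sigma$, with $e_\sigma$ chosen so that the spectrum starts at zero. The domain of $\mathcal N$ contains a core of $L$, so $e_\sigma\downarrow0$ as $\sigma\to0$. Take a unit vector $\chi_\sigma$ in the spectral subspace $L_\sigma\le\sigma^2$. The commutator gives the pull-through formula

$$
a_k\chi_\sigma=-\sqrt k\,(L_\sigma+k+\sigma)^{-1}Z_k\chi_\sigma+(L_\sigma+k+\sigma)^{-1}a_kL_\sigma\chi_\sigma .\tag{10}
$$

Because $\sigma\mathcal N\le L_\sigma+e_\sigma$, the squared norm of the last term has integral $O(\sigma)$ over $k$. The crude resolvent bound $(k+\sigma)^{-1}$ then gives $\langle\mathcal N\rangle\le C\ln(1/\sigma)$. Using $\chi_\sigma$ as a trial state, we get $e_{2\sigma}\le e_\sigma+C\sigma\ln(1/\sigma)$. Summing over dyadic values gives $e_\sigma\le C\sigma\ln(1/\sigma)$.

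Now let $k\le1$, and put $y=k+\sigma+e_\sigma\le C(k+\sigma)^{1/2}$. Inequality (6) with $|\mu|=y^{1/(1+\gamma)}$ gives $\pm D_m\le Cy^{\gamma'-1}(L_\sigma+y)$. Therefore

$$
\|(L_\sigma+k+\sigma)^{-1}D_m\chi_\sigma\|\le\frac{y^{1/2}}{k+\sigma}\,\|(L_\sigma+y)^{-1/2}D_m\chi_\sigma\|\le\frac{Cy^{\gamma'}}{k+\sigma}.
$$

The first term of (10) is thus bounded by $Ck^{(\gamma'-1)/2}$ for $k\le1$ and by $Ck^{-3/2}$ for $k\ge1$. This bound is square integrable and independent of $\sigma$. The same term is Lipschitz on compact subsets of $k>0$, uniformly in $\sigma$.

It follows that $\langle\mathcal N\rangle$ stays bounded as $\sigma\to0$. Approximating the first term of (10) by step functions also shows that the mean number of bosons outside a suitable finite-dimensional one-boson space is arbitrarily small. So $\chi_\sigma$ stays arbitrarily close to a fixed finite-dimensional space, and a subsequence converges in norm. Since $\langle\chi_\sigma|L|\chi_\sigma\rangle\le e_\sigma+\sigma^2\to0$, the limit is a unit vector in $\ker L$. This proves (I).

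We turn to (II), where a possible accidental zero of the amplitude must be excluded. For each $m$, apply the Lanczos procedure to $V_m$ separately on $k>0$ and on $k<0$. This gives two half-infinite chains, whose orbitals are polynomials times $V_m$ on the respective half-lines. In $\Omega$ one chain is empty and the other is full. With the impurity orbital placed between them, each channel is a line with nearest-neighbour hopping. Different lines interact only through occupation numbers.

Call a *configuration* any occupation-number state that differs from $|\Omega,i\rangle$ at finitely many sites. Configurations span an invariant subspace. Order the fermions line by line, and choose the site phases so that all hopping amplitudes are negative. The off-diagonal elements of $H$ are then non-positive. Any two configurations of equal charge are connected by hops: first empty the impurity into the $k>0$ chains, then rearrange one line at a time. Hence $e^{-tH}$ has strictly positive matrix elements between them, and

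$$
G_{|\Omega,i\rangle}(\tau+2)\ge\langle z|e^{-H}|\Omega,i\rangle^2\,G_z(\tau)
$$

for every configuration $z$ in the sector of $|\Omega,i\rangle$.

Suppose that $A=0$ for $|\Omega,i\rangle$. Then $A=0$ for all these configurations. We show that $A$ then vanishes on the whole sector, contradicting (I).

By Wick's theorem, local states are spanned by products of particle and hole creators acting on states $|\Omega,j\rangle$, with Schwartz form factors restricted to $k>0$ and $k<0$ respectively. Call a form factor *good* if it is $V_m$ times a smooth function. Polynomials approximate smooth functions, with any finite number of derivatives, on the support of $V_m$. By continuity, $A=0$ whenever all factors are good.

Since $V_m(0)\ne0$, every form factor is a good one plus one that vanishes near $k=0$. It remains to treat $\xi=\psi_m^\dagger(v)\xi'$ with $v$ supported in $k\ge k_0>0$; holes are treated in the same way. Writing $H'=H-E$, we have

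$$
e^{-tH'}\xi=\psi_m^\dagger(e^{-tk}v)e^{-tH'}\xi'-\int_0^tds\,\langle V_m,e^{-sk}v\rangle\,e^{-(t-s)H'}X_m^\dagger e^{-sH'}\xi' .\tag{11}
$$

The first term is $O(e^{-k_0t})$. To bound the second, repeat the derivation of (7) with $\tau=2t$, inserting $X_m^\dagger$ at time $s$ and $X_m$ at time $\tau-s$. The only new scalar factor is $e^{2(\kappa_s-\kappa_0)_m}$, and $\mathcal U$ is bounded in every sector. Thus

$$
\|e^{-(t-s)H'}X_m^\dagger e^{-sH'}\xi'\|\le C(1+s)^{|c|}\,t^{-\alpha/2},\qquad 0\le s\le t .
$$

Equation (11) now gives $\sqrt{A(\xi)}\le C\|v\,1_{\{V_m\ne0\}}\|$, with $C$ depending on $\xi'$ and $k_0$. In this norm, $v$ can be approximated by good functions supported in $k\ge k_0$. Induction on the number of factors that are not good yields $A\equiv0$. This contradiction proves (II).

We next verify condition (S). The first assertion of (III) is Alexandrov's theorem that a concave function is twice differentiable almost everywhere [16]. Degenerate multiplets lie in a null set of $\mu$, so they need a separate argument.

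By (3), we may replace $E(\mu)$ with the concave function $\inf{\rm spec}(H-\mu\cdot\hat n)$. By concavity, it suffices to prove (S) along $N$ linearly independent lines through the origin. Consider first the line that shifts one whole multiplet. Along it $E$ is twice differentiable almost everywhere, and Fubini's theorem handles all multiplets together.

For a single multiplet we can say more. Minus the second derivative of the concave function $E(\mu,\dots,\mu)-C\mu^2$ is a locally finite measure $\varpi$. Condition (S) holds along this line at $\mu$ if $\varpi([\mu-r,\mu+r])=O(r^\gamma)$ for some $\gamma>0$. For each $\gamma$, the points where this estimate fails have zero $\gamma$-dimensional Hausdorff measure [17]. The exceptional set therefore has dimension zero.

The remaining lines split two orbitals of one multiplet, say $m=1,2$. We show that (5) always gives (S) along such a line. Let $t^a$ be the spin-$\frac12$ matrices acting on these two indices. Let $S^a$ and $J_k^a$ be the corresponding impurity spin and currents, and put

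$$
\hat n^a=S^a-\sum_{lm}t^a_{lm}\big[\psi_l^\dagger(V')X_m+X_l^\dagger\psi_m(V')\big].
$$

Then $\hat n^z=(\hat n_1-\hat n_2)/2$. Define

$$
E_B=\inf{\rm spec}(H-B\hat n^z),\qquad M=\lim_{B\downarrow0}(E-E_B)/B .
$$

The function $E_B$ is even. We must prove that $E-E_B\le CB^{1+\gamma}$ for some $\gamma>0$.

We first show that $M<\frac12$. Take approximate ground states of $H-B\hat n^z$ with $B\to0$, and project them onto shrinking spectral intervals at the bottom of $H$. Along a subsequence of these vectors $\chi$, the expectations $p=\langle b^\dagger b\rangle$ and $s_m=\langle f_m^\dagger f_m\rangle$ converge, and $\lim\langle\hat n^z\rangle\ge M$. The relations below refer to this limit.

Put $\delta=\|V'\|$, and note that $|\langle X_m^\dagger\psi_m(v)\rangle|\le\|v\|\sqrt{ps_m}$. If $M\ge\frac12$, then

$$
1\le s_1-s_2+2\delta\sqrt p\,(\sqrt{s_1}+\sqrt{s_2})\le s_1+2\delta\sqrt p+\delta^2p .
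$$

With $s_1\le1-p$ and $\delta\le\frac1{10}$, this gives $p\le4.1\delta^2$ and $s_1\ge0.95$. Hence $p/s_1<5\delta^2$. The mean excitation energy of $X_1\chi$ is

$$
s_1^{-1}\langle X_1^\dagger[H,X_1]\rangle=-\epsilon-s_1^{-1}\langle X_1^\dagger\psi_1(V)\rangle\le\Delta .
$$

Let $w=V/(k+\Delta)$, restricted to $k\ge k_0>0$. On that range the pull-through formula reads $\psi_{1k}\chi=-V(k)(H'+k)^{-1}X_1\chi$. Jensen's inequality for the resolvent gives

$$
s_1\|w\|^2\le|\langle X_1^\dagger\psi_1(w)\rangle|\le\|w\|\sqrt{ps_1}.
$$

Letting $k_0\to0$ and using (5), we obtain $p/s_1\ge5\delta^2$, a contradiction.

The current algebra now turns $M<\frac12$ into a power law. Let $H_B=H-B\hat n^z-E_B$, and let $P_\omega$ be its spectral projection on $[0,\omega]$. Put $\mathcal J_k^a=J_k^a+S^a$. Since $\mathcal J_0^a$ commutes with $W$, we have

$$
[\mathcal J_k^a,H_B]=k\big(\mathcal J_k^a-\hat n^a+O(k+B/k)\big),
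$$

with the error bounded in norm. Fix $\eta>0$ so small that $M'=(M+\eta)/(1-\eta)$ satisfies $2M'<1-\eta$. Take $\sqrt B\le\omega\le\omega_0$, with $\omega_0$ small and independent of $B$.

Let $K^a$ be the average of $\mathcal J_k^a$ over $\omega/\eta\le k\le2\omega/\eta$. The SU(2) current algebra gives $[K^a,K^{a\dagger}]=\frac34$, and

$$
[K^x,K^y]=i\bar K^z\quad\text{and cyclically},\tag{12}
$$

where $\bar K^a$ is a weighted average of $\mathcal J^a_k$ over $2\omega/\eta\le k\le4\omega/\eta$. Integrating the $s$-derivative of $e^{-s(H_B+k)}\mathcal J_k^ae^{sH_B}P_\omega$ gives, under either average,

$$
\mathcal J_k^aP_\omega=k\int_0^\infty ds\,e^{-s(H_B+k)}\big(\hat n^a+O(\omega)\big)e^{sH_B}P_\omega .\tag{13}
$$

This formula has three consequences.

First, $\|K^aP_\omega\|\le C$, and hence also $\|K^{a\dagger}P_\omega\|\le C$.

Second, $\|P_\omega K^aP_\omega\|\le M'$. Indeed, rotation invariance and the definition of $M$ give $\pm B_0\hat n^a\le H'+(M+\eta/4)B_0$ for some fixed small $B_0$. Since $H'\le H_B+CB$, we have $\|P_\omega\hat n^aP_\omega\|\le M+\eta/2$ for small $\omega_0$. The integral in (13) increases this bound by at most a factor $(1-\eta)^{-1}$.

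Third, for a unit vector $\chi$ in the range of $P_{B^2}$,

$$
K^a\chi=g(H_B)\,\hat n^a\chi+O(\omega),
$$

where $g(y)$ is the average of $k/(y+k)$. The same holds for $\bar K^a$ with its own average. In both cases $1-\eta\le g\le1$ on $[0,\omega]$, and $g(y)\le C\omega/y$.

Define

$$
u_a=\|P_\omega\hat n^a\chi\|,\qquad Y=\sum_a\|(1-P_\omega)\,\omega H_B^{-1}\hat n^a\chi\|^2 .
$$

Apply (12) to $\chi$, project with $P_\omega$, and insert $P_\omega+(1-P_\omega)$ between the two currents. The three bounds give

$$
(1-\eta)u_z\le M'(u_x+u_y)+C(\sqrt Y+\omega),
$$

and its cyclic versions. Adding them and using $2M'<1-\eta$, we get $\sum_au_a^2\le C(Y+\omega^2)$.

Now consider

$$
F(\omega)=\sum_au_a^2+Y=\sum_a\|\min(1,\omega/H_B)\,\hat n^a\chi\|^2 .
$$

It is bounded and locally Lipschitz, and $\omega F'=2Y$ almost everywhere. Therefore $\beta F\le\omega F'+C\omega^2$ for some $0<\beta\le1$ independent of $B$. Integrating $(\omega^{-\beta}F)'$ from $\sqrt B$ to $\omega_0$ gives $F(\sqrt B)\le CB^{\beta/2}$. Since $\langle\chi|\hat n^z|\chi\rangle\le u_z$, we conclude that

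$$
E-E_B\le B^2+B\langle\chi|\hat n^z|\chi\rangle\le CB^{1+\beta/4}.
$$

This completes the proof of (III).

We now write out the exponents. The slave boson has $q=0$, and the pseudo-fermion $f_m$ has one unit of charge in channel $m$. Thus

$$
\alpha_b=\sum_ln_l^2,\qquad \alpha_{f_m}=1-2n_m+\sum_ln_l^2 .\tag{14}
$$

With SU($N$) symmetry and $n_m=\delta_F/\pi$, these are the formulae of Refs. [1,5]. In general $n_m$ differs from the orbital occupation by a band term of size at most $\|V_m'\|$, which vanishes in the wide-band limit.

For a $\Gamma_7$ doublet and a $\Gamma_8$ quartet, (14) becomes $\alpha_b=2n_7^2+4n_8^2$ and $\alpha_f^{7,8}=1-2n_{7,8}+\alpha_b$. When $2n_7+4n_8=1$, these reduce to the Coqblin–Schrieffer expressions of Ref. [5]. Here they are proved for mixed valence as well, and the two multiplets may have different, energy-dependent hybridizations. At finite $U$, (I) and (II) give the exponent of every multiply occupied state. In all these cases the existence of the limit (4) excludes logarithmic factors. By Karamata's Tauberian theorem, the spectral weight within $\omega$ of the threshold is asymptotic to $A\omega^\alpha/\Gamma(1+\alpha)$.

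Finally, we state what has not been proved. We have not shown that the exceptional set in (III) is empty for the Anderson model. In the general class (1) it need not be, since occupations can jump [9]. The results concern imaginary time and integrated spectral weight, rather than pointwise real-time asymptotics, and the form factors must be smooth. Conservation of every channel charge excludes overscreened multichannel models, and the interacting quantum Hall edges discussed in Ref. [5] are not covered. The displaced charges themselves must still be computed from the ground-state energy, for instance by the Bethe ansatz when it is available.

---

[1] B. Menge and E. Müller-Hartmann, Z. Phys. B **73** (1988) 225.

[2] S. E. Barnes, J. Phys. F **6** (1976) 1375; P. Coleman, Phys. Rev. B **29** (1984) 3035.

[3] P. Nozières and C. T. De Dominicis, Phys. Rev. **178** (1969) 1097.

[4] T. A. Costi, P. Schmitteckert, J. Kroha and P. Wölfle, Phys. Rev. Lett. **73** (1994) 1275.

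[5] S. Fujimoto, N. Kawakami and S.-K. Yang, *Exact Critical Exponents for Pseudo-Particles in the Kondo Problem*, arXiv:cond-mat/9507121.

[6] H. Johannesson, N. Andrei and C. J. Bolech, Phys. Rev. B **68** (2003) 075112.

[7] J. J. Hopfield, Comments Solid State Phys. **2** (1969) 40.

[8] K. Yamada and K. Yosida, Prog. Theor. Phys. **59** (1978) 1061; **60** (1978) 353.

[9] A. Weichselbaum, W. Münder and J. von Delft, Phys. Rev. B **84** (2011) 075137; W. Münder, A. Weichselbaum, M. Goldstein, Y. Gefen and J. von Delft, Phys. Rev. B **85** (2012) 235104.

[10] E. L. Basor and Y. Chen, arXiv:math-ph/0302032; M. Gebert, H. Küttler, P. Müller and P. Otte, J. Spectr. Theory **6** (2016) 643.

[11] K. D. Schotte and U. Schotte, Phys. Rev. **182** (1969) 479; O. A. McBryan and T. Spencer, Commun. Math. Phys. **53** (1977) 299.

[12] H. Spohn, Commun. Math. Phys. **123** (1989) 277; D. Hasler, B. Hinrichs and O. Siebert, Commun. Math. Phys. **388** (2021) 419. The compactness method is due to M. Griesemer, E. H. Lieb and M. Loss, Invent. Math. **145** (2001) 557.

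[13] J. Yoo, S. Chandrasekharan, R. K. Kaul, D. Ullmo and H. U. Baranger, J. Phys. A **38** (2005) 10307. For separate empty and filled chains see I. de Vega and M.-C. Bañuls, Phys. Rev. A **92** (2015) 052116; L. Kohn and G. E. Santoro, Phys. Rev. B **104** (2021) 014303.

[14] I. Affleck and A. W. W. Ludwig, Nucl. Phys. B **352** (1991) 849.

[15] A. L. Carey and S. N. M. Ruijsenaars, Acta Appl. Math. **10** (1987) 1.

[16] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions* (CRC Press, 1992), Sec. 6.4.

[17] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces* (Cambridge University Press, 1995), Theorem 6.9.
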